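\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\G}{{\mathcal{G}}}
\newcommand{\real}{{\mathcal{R}}}
\newcommand{\ring}{{\mathcal{O}}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Nonlinear H\"{o}lder-Brascamp-Lieb Conditions and Frameworks of Large Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For nonlinear maps, the subspace conditions of Bennett, Carbery, Christ, and Tao have two natural successors: one condition for every subvariety, and one for every analytic family of Knapp examples. We show that, when the Lebesgue exponents have integer conjugates, each of these infinite lists is governed by a single system of equations, obtained by gluing copies of the data along an arbitrary regular hypergraph of large girth. For complex data, the dimension of the solution set computes the worst subvariety, and its log canonical threshold computes the worst Knapp example. For real analytic data of any dimension and codimension, Knapp examples bound the associated multilinear integrals. The errors are explicit and uniform in the data. The proof applies the linear theory to the tangent space of the solution set.
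\end{abstract}

\section{Introduction}

Let $\F$ be $\R$ or $\C$, let $X \subset \F^n$ be open, and let $\pi_i : X \rightarrow \F^{n_i}$, $n_i \geq 1$, be $\F$-analytic maps for $i=1,\ldots,N$. Given exponents $\tau_i \in [0,1]$ and a point $x_0 \in X$, the local nonlinear H\"{o}lder-Brascamp-Lieb problem asks whether
\begin{equation} \int_{U} \prod_{i=1}^N [f_i(\pi_i(x))]^{\tau_i} dx \leq C \prod_{i=1}^N \left[ \int_{\F^{n_i}} f_i \right]^{\tau_i} \label{hbl} \end{equation}
holds for some neighborhood $U$ of $x_0$ and all nonnegative measurable $f_i$. When $N=2$, this is the problem of $L^p$-improving estimates for Radon-like transforms.

For linear maps, finiteness in the global, local, and discrete forms of the problem is decided by dimension inequalities indexed by all subspaces \cite{bcct2008,bcct2010}. One bad subspace disproves an inequality, but good subspaces prove nothing until all have been examined. Gressman \cite{gressman2025} supplied a complementary criterion, in which one finite weighted graph certifies every subspace condition at once, and he raised the possibility of nonlinear versions. For nonlinear maps, the inequality is understood when it already holds for the linearized data \cite{bbbcf2020} and, up to endpoints, when the fibers are curves \cite{tw2003,stovall2011}. With fibers of higher dimension, curvature has been exploited under nondegeneracy or structural hypotheses; see, for example, \cite{gressman2021,huang2026,rose2026}. In general even the list of obstructions is hard to survey, because it involves test objects of unbounded degree. The purpose of this paper is to give complementary criteria for those obstructions.

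Throughout, we fix integers $d_1,\ldots,d_N \geq 2$ and take
\[ \tau_i := 1 - \frac{1}{d_i}. \]
A \textit{framework} $\G$ is a finite set $E$ of some cardinality $m \geq 1$, together with $N$ partitions of $E$, the $i$-th consisting of \textit{blocks} of size $d_i$. Blocks from different partitions are regarded as distinct. The \textit{incidence graph} of $\G$ joins each $e \in E$ to the $N$ blocks which contain it, and $\G$ has \textit{girth at least $g$} when this graph has no cycle of length less than $g$. Here $g \geq 2$ is an integer. Frameworks of arbitrarily large girth exist. Indeed, the free product of cyclic groups of orders $d_1,\ldots,d_N$ is residually finite, so one may let $E$ be a finite quotient in which no short nontrivial word is killed and let the blocks be the cosets of the factors.

A \textit{realization} of $\G$ is a point $(x_e)_{e \in E} \in X^E$ such that
\begin{equation} \pi_i(x_e) = \pi_i(x_{e'}) \quad \text{whenever $e,e'$ share a block of the $i$-th partition.} \label{glue} \end{equation}
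The set of realizations is denoted $\real(\G)$. All errors below are multiples of
\[ \varepsilon(g) := 5N (g-1)^{-2/3}. \]

The first list of obstructions replaces subspaces by subvarieties. For polynomial maps on $\C^n$, define
\[ \beta := \max_V \Big[ \dim V - \sum_{i=1}^N \tau_i \dim \pi_i(V) \Big], \]
where $V$ ranges over all irreducible subvarieties, of any degree. Points show that $\beta \geq 0$, and $\beta = 0$ is the nonlinear form of the Bennett-Carbery-Christ-Tao condition $\dim V \leq \sum_i \tau_i \dim \pi_i(V)$.

\begin{theorem} \label{dimthm}
Suppose that the $\pi_i$ are polynomial maps on $X = \C^n$. Every framework $\G$ of girth at least $g$ satisfies
\[ \beta \leq \frac{\dim \real(\G)}{m} \leq \beta + n \varepsilon(g). \]
\end{theorem}

Let $D$ be the least common multiple of the $d_i$, so that $D\beta$ is an integer. The theorem turns the subvariety conditions into one computation: \textit{if $n \varepsilon(g) < 1/D$, then all of them hold if and only if $\dim \real(\G) < m/D$}. Any framework of that girth will do, and the girth required does not depend on the degrees of the maps.

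The second list is the one which detects curvature in \eqref{hbl}. Suppose now that the $\pi_i$ are submersions. A \textit{Knapp family} in an open set $U \subset X$ is a germ at the origin of an analytic map $\Phi(t,u)$ from $\F \times \F^n$ to $U$ such that $\det D_u \Phi$ is not identically zero. Let $a(\Phi)$ be the largest integer $a$ such that $t^a$ divides $\det D_u \Phi$. Let $a_i(\Phi)$ be the largest integer $a_i$ such that $t^{a_i}$ divides every $n_i \times n_i$ minor of $D_u(\pi_i \circ \Phi)$. For an integer $\ell \geq 1$, we say that $\Phi$ has \textit{depth at most $\ell$} when $t^{\ell} (D_u \Phi)^{-1}$ is analytic near $(0,u)$ for generic $u$. Write $\nu := \dim_\R \F$. If $B$ is a small ball about a generic point, then $\Omega_t := \Phi(t,B)$ has measure comparable to $|t|^{\nu a}$, its image under $\pi_i$ has measure comparable to $|t|^{\nu a_i}$, and $|t|^\ell$ bounds its thinnest width from below. Thus the quantity
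\[ \kappa := \inf_{U \ni x_0} \ \sup \Big\{ \frac{1}{\ell} \Big[ \sum_{i=1}^N \tau_i a_i(\Phi) - a(\Phi) \Big] \ : \ \Phi \text{ in } U \text{ of depth at most } \ell \Big\} \]
measures how quickly Knapp examples force the constant in \eqref{hbl} to grow as the spatial resolution is refined. We call it the \textit{Knapp exponent} at $x_0$. It is nonnegative, and \eqref{hbl} requires $\kappa = 0$.

To describe the complementary quantity, choose one element in each block and compare the other elements with it. This writes \eqref{glue} as an equation $F_\G = 0$ with $q := m \sum_i \tau_i n_i$ scalar components. Let $\lambda(\G)$ be the supremum of those $s$ for which $|F_\G|^{-\nu s}$ is integrable near $(x_0,\ldots,x_0)$. When $\F = \C$, this is a log canonical threshold. Set
\[ \gamma(\G) := \frac{q - \lambda(\G)}{m}. \]
Equivalently, for every sufficiently small neighborhood $U$ of $x_0$, the multilinear integral which results from mollifying each constraint at scale $\delta$ satisfies
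\begin{equation} \delta^{-\nu q} \int_{U^E} \chi_{|F_\G| \leq \delta} \, \prod_{e \in E} dx_e = \delta^{-\nu m \gamma(\G) + o(1)} \quad \text{as } \delta \rightarrow 0. \label{graphform} \end{equation}
The main theorem is the following.

\begin{theorem} \label{mainthm}
Suppose that the $\pi_i$ are $\F$-analytic submersions near $x_0$. Every framework $\G$ of girth at least $g$ satisfies
\[ \gamma(\G) \leq \kappa + n \varepsilon(g). \]
When $\F = \C$, every framework also satisfies $\gamma(\G) \geq \kappa$.
\end{theorem}

The first assertion is an upper bound for the integrals \eqref{graphform} in terms of Knapp examples alone. It requires no hypothesis on curvature or on the dimensions of the fibers. The second says that, for complex data, a single convergent integral controls every Knapp family. Together they allow properties of log canonical thresholds to be passed to $\kappa$.

\begin{corollary} \label{cor}
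When $\F = \C$, the Knapp exponent equals $\inf_\G \gamma(\G)$ and has the following properties.
\begin{enumerate}
\item It is upper semicontinuous as a function of the base point and of the maps, the latter having the topology of locally uniform convergence.
\item If two collections of submersions have the same Taylor polynomials of order $r \geq 1$ at $x_0$, then their Knapp exponents differ by at most $n/(r+1)$.
\item If the maps are polynomials and all coefficients and coordinates of $x_0$ are algebraic, then $\kappa$ can be computed to any prescribed accuracy.
\end{enumerate}
\end{corollary}

Two limitations should be stated plainly. We treat only exponents of the form $1 - 1/d_i$, which for a Radon-like transform means $L^p \rightarrow L^r$ estimates with $p'$ and $r$ integers. Also, we do not prove that $\kappa = 0$ implies \eqref{hbl}. The theorems determine the obstructions and bound the integrals \eqref{graphform}; they do not bound the operator norm.

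Several ideas in the proof come from elsewhere. The expression defining $\beta$ is the Bethe functional of statistical physics with dimension in place of entropy, and the relation between that functional, $p \rightarrow r$ matrix norms, and \textit{random} regular graphs is due to Galanis, \v{S}tefankovi\v{c}, and Vigoda \cite{gsv2015}. For linear maps, the closest results are Friedman's theory of the maximum excess of a sheaf on a graph \cite{friedman2015} and the L\"{u}ck approximation theorem over $\C$ of Jaikin-Zapirain \cite{jaikin2019}, both of which concern fixed linear data pulled back to covers. They do not apply directly here, since the linear data will be derivatives at an unknown point which depends on $\G$. We gain control of such data by the change of inner product found in work of Barthe \cite{barthe1998} and Forster \cite{forster2002}. Scaling was used to obtain rank bounds in \cite{bdwy2011,dgos2018}. The device of freezing a small set of coordinates is a version of the pinning method \cite{montanari2008,cegh2023}. Finally, the passage from thresholds to dimensions of jet spaces follows Musta\c{t}\u{a} \cite{mustata2002}. To use it we need an error which is \textit{linear} in the ambient dimension, since that dimension grows with the order of the jets.

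As an example, consider convolution with arc length on the plane curve $(s,s^k)$ for $k = 2$ or $3$. Here $n = 3$,
\[ \pi_1(x,y,s) := (x,y), \qquad \pi_2(x,y,s) := (x+s,y+s^k), \]
and we take $d_1 = d_2 = 3$, corresponding to $L^{3/2} \rightarrow L^3$. The fibers are the integral curves of $X_1 := \partial_s$ and $X_2 := \partial_s - \partial_x - k s^{k-1} \partial_y$. No surface is tangent to both fields, and one finds that $\beta = 1/3$, attained by the whole space and by the fibers. So for both values of $k$, the realization spaces of frameworks of large girth have dimension $(1/3 + o(1)) m$. Girth matters: for the $3 \times 3$ grid, partitioned into rows and into columns, placing three points on a common fiber of $\pi_2$ already gives a $5$-dimensional family of realizations, whereas $m/3 = 3$.

The Knapp exponent at the origin distinguishes the two curves. If $k = 2$ and $\Phi$ is any Knapp family, Cramer's rule shows that the vector fields $t^{a - a_i} X_i$ pull back to analytic vector fields in the variables $u$ near a generic point of $\{t=0\}$. The same is then true of their commutator. Since $\det(X_1,X_2,[X_1,X_2])$ is a nonzero constant, $t^a$ must divide $t^{2(a-a_1) + 2(a-a_2)}$. This is the inequality $3a \geq 2a_1 + 2a_2$, so $\kappa = 0$, and Theorem \ref{mainthm} gives $\gamma(\G) \leq 30 (g-1)^{-2/3}$. If $k=3$, the family $\Phi := (t u_1, t^3 u_2, t u_3)$ has $a = 5$, $a_1 = a_2 = 4$, and depth at most $3$, so $\kappa \geq 1/9$. Over $\C$, every framework detects the inflection point through the inequality $\gamma(\G) \geq 1/9$.

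\section{Large girth bounds the dimension of realizations}

In this section we prove Theorem \ref{dimthm} in a form which can be reused for jets. The work is linear algebra on the tangent space of $\real(\G)$, and it occupies the first three propositions.

\subsection{Scaling a system of subspaces}

The first proposition is a form of the Gaussian analysis in \cite{barthe1998,bcct2008,forster2002}. We include a proof of the precise statement needed.

\begin{proposition} \label{scaleprop}
Let $\{A_e\}_{e \in E}$ be subspaces of a finite-dimensional vector space $A$ over $\F$, and let $0 < \Lambda < \Lambda'$. Suppose that
\begin{equation} \sum_{e \in E} \dim (A_e \cap B) \leq \Lambda \dim B \label{sparse} \end{equation}
for every subspace $B \subset A$. Then $A$ has an inner product for which the orthogonal projections $P_e$ onto $A_e$ satisfy $\sum_e P_e \leq \Lambda' I$.
\end{proposition}
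\begin{proof}
Fix a reference inner product, and assume that $k := \dim A \geq 1$. For positive definite $M$, let
\[ \Theta(M) := \Lambda' \log \det M - \sum_{e \in E} \log \det (M|_{A_e}) - \tr M, \]
where $M|_{A_e}$ is the compression of $M$ to $A_e$. We claim that $\Theta$ attains its supremum. Take a maximizing sequence, with eigenvalues $\mu_1 \leq \cdots \leq \mu_k$, and pass to a subsequence along which the corresponding orthonormal eigenbases converge to a basis $u_1,\ldots,u_k$. Let $B_j$ be the span of $u_1,\ldots,u_j$, and let $J_e$ be the set of $j$ for which $A_e \cap B_j \neq A_e \cap B_{j-1}$. An echelon basis shows that the Pl\"{u}cker coordinate of $A_e$ indexed by $J_e$ is nonzero in the limiting basis. By the Cauchy-Binet formula, there is then $c > 0$ such that $\det(M|_{A_e}) \geq c \prod_{j \in J_e} \mu_j$ far enough along the sequence.

Let $N_j$ be the number of $e$ with $j \in J_e$. By \eqref{sparse}, the partial sums $s_j := \sum_{j' \leq j} (\Lambda - N_{j'})$ are nonnegative. Summation by parts gives $\sum_j (\Lambda - N_j) \log \mu_j \leq s_k \log \mu_k$, and therefore
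\[ \Theta(M) \leq C + s_k \log \mu_k + \sum_{j=1}^k \left[ (\Lambda' - \Lambda) \log \mu_j - \mu_j \right]. \]
The eigenvalues must consequently remain in a compact subset of $(0,\infty)$, which proves the claim.

At a maximizer, differentiate $\Theta(M^{1/2}(I + sK)M^{1/2})$ at $s=0$ for self-adjoint $K$. The result is $\Lambda' I - \sum_e Q_e - M = 0$, where $Q_e$ is the reference orthogonal projection onto $M^{1/2} A_e$. The inner product with norm $|M^{1/2} \cdot|$ has the required property.
\end{proof}

\subsection{Linear systems on a framework}

A \textit{linear system of rank at most $n$} on $\G$ consists of a finite-dimensional vector space $W$ over $\F$ and linear maps $p_e$ and $p_b$ defined on $W$, one for each element $e$ and one for each block $b$, subject to the following conditions:
\begin{enumerate}
\item Each $p_e$ has rank at most $n$, and $\bigcap_e \ker p_e = \{0\}$.
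\item If $e \in b$, then $\ker p_e \subset \ker p_b$.
\end{enumerate}
For a subspace $W' \subset W$, define
\[ \rho(W') := \sum_{e} \dim p_e(W'), \qquad \chi(W') := \rho(W') - \sum_b (|b|-1) \dim p_b(W'). \]
The number $\chi(W')$ counts local unknowns and subtracts gluing conditions. The dimension of $W'$ could exceed it if those conditions were redundant. The next proposition shows that on a framework of large girth there is little redundancy, provided that no small decrease in $W'$ produces a large decrease in $\rho$.

\begin{proposition} \label{cutprop}
Consider a linear system of rank at most $n$ on a framework of girth at least $g$. Suppose that $\Lambda > 0$ and that $W' \subset W$ satisfies
\begin{equation} \rho(W') - \rho(W'') \leq \Lambda (\dim W' - \dim W'') \label{robust} \end{equation}
for all subspaces $W'' \subset W'$. Then
\[ \dim W' \leq \chi(W') + \frac{N^2 \Lambda}{(g-1)^2} \, nm. \]
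\end{proposition}
\begin{proof}
Let $A_e \subset (W')^*$ be the annihilator of $W' \cap \ker p_e$. If $B$ is the annihilator of $W''$, then
\begin{equation} \dim p_e(W') - \dim p_e(W'') = \dim (A_e \cap B), \label{dual} \end{equation}
so \eqref{robust} is exactly \eqref{sparse}. Fix $\Lambda' > \Lambda$ and apply Proposition \ref{scaleprop}. Give $W'$ the dual inner product. For each element or block $z$, give $W_z := p_z(W')$ the quotient norm. Then
\begin{equation} \sum_{e} |p_e w|^2 \leq \Lambda' |w|^2 \quad \text{and} \quad |p_b w| \leq |p_e w| \ \text{ when } e \in b \label{bessel} \end{equation}
for all $w \in W'$.

When $e \in b$, there is a linear map $r_{eb} : W_e \rightarrow W_b$ with $r_{eb} p_e = p_b$ on $W'$. Define
\[ \partial : \bigoplus_e W_e \oplus \bigoplus_b W_b \longrightarrow \bigoplus_{(e,b) \, : \, e \in b} W_b, \qquad (\partial \psi)_{eb} := r_{eb} \psi_e - \psi_b, \]
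where the direct sums are orthogonal. The space $W'$ embeds in $\ker \partial$, and the dimensions of the domain and target differ by $\chi(W')$. Hence
\[ \dim W' \leq \chi(W') + \dim (\operatorname{range} \partial)^\perp. \]
To estimate the last term, we show that each coordinate vector of the target lies close to the range.

Fix an incidence $e \in b$ and a unit vector $\xi \in W_b$. Choose $w \in W'$ with $p_b w = \xi$ and $|w| = 1$. Delete the edge joining $e$ to $b$ from the incidence graph, and use distance in the remaining graph to define
\[ \varphi(z) := \max \left\{ 0, 1 - \frac{\dist(z,b)}{g-1} \right\}. \]
Then $\varphi(b) = 1$, while the girth hypothesis gives $\varphi(e) = 0$. Across every other edge, $\varphi$ changes by at most $1/(g-1)$. If $\psi_z := -\varphi(z) p_z w$, then
\[ (\partial \psi)_{e'b'} = (\varphi(b') - \varphi(e')) p_{b'} w. \]
The $(e,b)$ component is $\xi$. Since each element lies in $N$ blocks, \eqref{bessel} shows that the squared norms of all other components sum to at most $N \Lambda' / (g-1)^2$. This bounds the squared distance from the range of $\partial$ to the vector which equals $\xi$ in position $(e,b)$ and vanishes elsewhere.

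The dimension of $(\operatorname{range} \partial)^\perp$ is the trace of the orthogonal projection onto that space, so it is the sum of these squared distances over an orthonormal basis of the target. Such a basis has at most $Nnm$ members. Letting $\Lambda'$ decrease to $\Lambda$ completes the proof.
\end{proof}

\subsection{Pinning}

A subspace satisfying \eqref{robust} is easily produced by maximization, but an arbitrary subspace of a tangent space has no nonlinear meaning. The subspaces which do are
\[ W^S := \bigcap_{e \in S} \ker p_e, \qquad S \subset E, \]
since they will be tangent to the fibers obtained by freezing the coordinates in $S$. We now show that one of these nearly inherits the conclusion of Proposition \ref{cutprop}.

\begin{proposition} \label{pinprop}
For every linear system of rank at most $n$ on a framework of girth at least $g$, there is a set $S \subset E$ such that
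\[ \dim W \leq \chi(W^S) + \varepsilon(g) \, nm. \]
\end{proposition}
\begin{proof}
Set
\[ \Lambda := \frac{(g-1)^{4/3}}{N}, \qquad \sigma := \frac{(g-1)^{2/3}}{2N}. \]
If $\Lambda < 1$, then $\varepsilon(g) > 1$ and $S = E$ suffices, because $\dim W \leq nm$. Assume that $\Lambda \geq 1$.

Choose $S$ to minimize $\sigma n |S| + \rho(W^S)$. Comparison with the empty set shows that $|S| \leq m/\sigma$, so
\begin{equation} \dim W - \dim W^S \leq \frac{nm}{\sigma}. \label{pincost} \end{equation}
Next choose $W' \subset W^S$ to maximize $\Lambda \dim W' - \rho(W')$. This subspace satisfies \eqref{robust}. Writing
\[ \Delta := \rho(W^S) - \rho(W'), \qquad k := \dim W^S - \dim W', \]
we see by comparison with $W^S$ that $k \leq \Delta / \Lambda$.

We claim that $\Delta$ is small. Inside $(W^S)^*$, let $A_e$ be the annihilator of $W^S \cap \ker p_e$ and let $B$ be the annihilator of $W'$. Then $\dim B = k$, and $\Delta = \sum_e \dim(A_e \cap B)$ as in \eqref{dual}. Starting with $B_0 := \{0\}$, successively choose $e_j \in E$ to maximize the dimension of $B_j := B_{j-1} + (A_{e_j} \cap B)$. The increments in dimension are nonincreasing and have sum at most $k$. For any $r \geq 0$, the $(r+1)$-st increment is therefore at most $k/(r+1)$, which means that
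\[ \dim (A_e \cap B_r) \geq \dim (A_e \cap B) - \frac{k}{r+1} \quad \text{for every } e \in E. \]
Let $S' := S \cup \{e_1,\ldots,e_r\}$. The space $W^{S'}$ is annihilated by $B_r$. Using \eqref{dual} once more, followed by the minimality of $S$, we obtain
\[ \Delta - \frac{mk}{r+1} \leq \rho(W^S) - \rho(W^{S'}) \leq \sigma n r. \]
Take $r := \lfloor 2m/\Lambda \rfloor$. Then $mk/(r+1) \leq \Delta/2$, and so
\begin{equation} \Delta \leq \frac{4 \sigma}{\Lambda} \, nm. \label{smalldrop} \end{equation}

If $e \in b$, then $p_b(W^S)/p_b(W')$ is a quotient of $p_e(W^S)/p_e(W')$. Summing over incidences shows that $\chi(W') \leq \chi(W^S) + (N-1)\Delta$. Since also $k \leq \Delta$, Proposition \ref{cutprop} combines with \eqref{pincost} and \eqref{smalldrop} to give
\[ \dim W \leq \chi(W^S) + \left[ \frac{1}{\sigma} + \frac{4N\sigma}{\Lambda} + \frac{N^2 \Lambda}{(g-1)^2} \right] nm. \]
The three terms in brackets are $2$, $2$, and $1$ times $N(g-1)^{-2/3}$.
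\end{proof}

\subsection{From tangent spaces to subvarieties}

Here the $\pi_i$ are arbitrary analytic maps on an open set $X \subset \F^n$. Submanifolds are always nonempty and analytic, and need not be closed. Call a submanifold $V \subset X$ \textit{regular} when each $\pi_i|_V$ has some constant rank $r_i$, and define its \textit{excess} by
\[ \ex(V) := \dim V - \sum_{i=1}^N \tau_i r_i. \]
For $S \subset E$, let $p_S : X^E \rightarrow X^S$ be the coordinate projection, and write $p_e$ for $p_{\{e\}}$.

\begin{proposition} \label{upperprop}
Suppose that $\G$ has girth at least $g$ and that $Z$ is a submanifold of $X^E$ contained in $\real(\G)$. Then there is a regular submanifold $V \subset X$ with
\[ \ex(V) \geq \frac{\dim Z}{m} - n \varepsilon(g). \]
Moreover, for some $S \subset E$ and $e \in E$, the manifold $V$ is the image under $p_e$ of an open piece of a fiber of $p_S|_Z$, and each tangent space of $V$ has the form $dp_e(T_\zeta Z \cap \ker dp_S)$ with $\zeta \in Z$.
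\end{proposition}
\begin{proof}
For a block $b$ of the $i$-th partition, the map $p_b := \pi_i \circ p_e$ on $Z$ is independent of the choice of $e \in b$. After replacing $Z$ by an open subset, we may assume that each of the finitely many maps $p_S$, $(p_S,p_e)$, and $(p_S,p_b)$ has constant rank on $Z$. Fix $\zeta \in Z$. The differentials of the maps $p_e$ and $p_b$ form a linear system of rank at most $n$ on $W := T_\zeta Z$. Let $S$ be the set given by Proposition \ref{pinprop}.

Near $\zeta$, the fiber of $p_S|_Z$ is a manifold with tangent space $W^S$ at $\zeta$, and every $p_e$ and $p_b$ has constant rank on it. By the constant rank theorem, a small piece of this fiber projects under each $p_e$ to a regular submanifold $V_e$, whose tangent spaces are as described. Since $|b| - 1 = \tau_i |b|$ for blocks of the $i$-th partition,
\[ \chi(W^S) = \sum_{e \in E} \ex(V_e). \]
It remains only to choose $e$ for which $\ex(V_e)$ is largest.
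\end{proof}

The converse needs no girth hypothesis, but it does use the complex numbers.

\begin{proposition} \label{lowerprop}
If $\F = \C$ and $V \subset X$ is a regular submanifold, then for every framework $\G$, the set $\real(\G) \cap V^E$ contains a submanifold of dimension at least $m \ex(V)$.
\end{proposition}
\begin{proof}
Shrink $V$ so that the fibers of each $\pi_i|_V$ are the joint level sets of $r_i$ holomorphic functions. On $V^E$, the conditions \eqref{glue} then amount to $\sum_i (m/d_i)(d_i - 1) r_i$ holomorphic equations. They have a solution, namely any constant realization. Every irreducible component of the solution set has codimension at most the number of equations, and we take an open piece of the smooth locus of one such component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimthm}]
An irreducible variety $V$ has a dense open subset which is regular and has $r_i = \dim \pi_i(V)$. Thus Proposition \ref{lowerprop} gives the lower bound.

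For the upper bound, apply Proposition \ref{upperprop} to the smooth locus of an irreducible component of $\real(\G)$ of maximal dimension. The piece of a fiber which it produces may be taken to be an open subset of an irreducible algebraic variety $Y$. Let $\overline{V}$ be the Zariski closure of $p_e(Y)$. The dimension of the image of a complex variety is the generic rank of the map, so $\dim \overline{V} = \dim V$ and $\dim \pi_i(\overline{V}) = r_i$. Consequently $\ex(V) \leq \beta$.
\end{proof}

\section{Knapp families and integrability}

We now assume that the $\pi_i$ are submersions on $X$ and prove Theorem \ref{mainthm}. The plan is to apply Propositions \ref{upperprop} and \ref{lowerprop} to spaces of jets, where Knapp families appear as submanifolds.

\subsection{Knapp families as manifolds of jets}

Let $\ring := \F[[t]]$ and $\ring_\ell := \ring / t^\ell \ring$. For open $U \subset X$, let $J_\ell(U)$ be the set of $y \in \ring_\ell^n$ with $y(0) \in U$. This is an open subset of a vector space of dimension $\ell n$ over $\F$. Composition with $\pi_i$ defines an analytic map $J_\ell(U) \rightarrow \ring_\ell^{n_i}$, which we again call $\pi_i$. Its differential at $y$ is multiplication by the matrix $D\pi_i(y(t))$. Regularity, excess, and realizations in $J_\ell(U)$ refer to these maps. Note that $J_\ell(U)^E = J_\ell(U^E)$, and that a point $y$ of this space is a realization exactly when $F_\G(y(t)) \equiv 0$ modulo $t^\ell$.

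We will repeatedly use the following consequence of the Smith normal form. If the columns of a matrix over $\ring$ generate a submodule $L \subset \ring^k$ of finite $\F$-codimension, then that codimension is the least order of vanishing of a $k \times k$ minor.

\begin{proposition} \label{tojets}
If $\Phi$ is a Knapp family in $U$ of depth at most $\ell$, then there is a regular submanifold $V \subset J_\ell(U)$ such that
\begin{equation} \ex(V) = \ell \Big( n - \sum_{i=1}^N \tau_i n_i \Big) + \sum_{i=1}^N \tau_i a_i(\Phi) - a(\Phi). \label{dictionary} \end{equation}
\end{proposition}
\begin{proof}
Choose a generic $u_0$ near the origin. Then $t^{-a} \det D_u \Phi$ is nonzero at $(0,u_0)$, and for each $i$, so is $t^{-a_i}$ times some maximal minor of $D_u(\pi_i \circ \Phi)$. Consider the map
\[ u(t) \longmapsto \Phi(t,u(t)) \bmod t^\ell \]
on those $u \in \ring_\ell^n$ with $u(0)$ near $u_0$. Its differential is multiplication by $D_u\Phi(t,u(t))$. The columns of this matrix generate a submodule $L \subset \ring^n$ of codimension $a$, which contains $t^\ell \ring^n$ by the depth hypothesis. The map therefore has constant rank $\ell n - a$. Since $\pi_i$ is a submersion, $D\pi_i \, L$ contains $t^\ell \ring^{n_i}$, and it has codimension $a_i$. Hence the composition with $\pi_i$ has constant rank $\ell n_i - a_i$. Let $V$ be the image of a small open set.
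\end{proof}

The construction can be reversed. The first part of the next proposition makes no reference to the maps $\pi_i$ and will also be applied with $U^E$ in place of $U$.

\begin{proposition} \label{fromjets}
Let $V \subset J_\ell(U)$ be a submanifold of codimension $A$. There is a Knapp family $\Phi$ in $U$ such that $a(\Phi) \leq A$ and such that $\Phi(\cdot,u) \bmod t^\ell$ belongs to $V$ for every $u$. If $V$ is regular and all of its tangent spaces are $\ring_\ell$-submodules, then $\Phi$ has depth at most $\ell$ and \eqref{dictionary} holds.
\end{proposition}
\begin{proof}
Identify elements of $\ring_\ell$ with polynomials of degree less than $\ell$. For $y \in V$, let $L_y \subset \ring^n$ be the submodule generated by $T_y V$ and $t^\ell \ring^n$. Its codimension is at most $A$, with equality when $T_y V$ is a submodule.

Fix $y_0 \in V$. By Nakayama's lemma, $L_{y_0}$ has a basis of the form $v_j + t^\ell w_j$, $j = 1,\ldots,n$, with $v_j \in T_{y_0} V$ and $w_j \in \F^n$. Choose an analytic map $h$ from a neighborhood of $0 \in \F^n$ into $V$ with $h(0) = y_0$ and $\partial_j h(0) = v_j$. Set
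\[ \Phi(t,u) := h(u)(t) + t^\ell \sum_{j=1}^n u_j w_j. \]
At $u = 0$, the columns of $D_u \Phi$ are the chosen basis, so their determinant vanishes to order at most $A$ in $t$. This proves the first assertion.

Under the additional hypotheses, every $L_{h(u)}$ has codimension exactly $A$, and it contains the columns of $D_u \Phi(t,u)$. Thus $t^A$ divides the determinant for every $u$. Its order is exactly $A$ at $u=0$, and hence for all nearby $u$. It follows that $a(\Phi) = A$ and that the columns generate $L_{h(u)}$. This module contains $t^\ell \ring^n$, so the depth is at most $\ell$. Finally, the columns of $D_u(\pi_i \circ \Phi)$ generate $D\pi_i \, L_{h(u)}$. That module contains $t^\ell \ring^{n_i}$ and reduces modulo $t^\ell$ to $d\pi_i(T_{h(u)} V)$, which has dimension $r_i$. Therefore $a_i(\Phi) = \ell n_i - r_i$, and \eqref{dictionary} follows.
\end{proof}

\subsection{The upper bound}

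Fix a neighborhood $U$ of $x_0$ and write $\zeta_0 := (x_0,\ldots,x_0)$. By principalization of analytic ideals \cite{hironaka1964,bm1997}, there is a proper analytic map $\mu$ onto a neighborhood of $\zeta_0$ in $U^E$ with the following properties. It is an isomorphism off a nowhere dense analytic set. Near each point of its domain, there are coordinates $z$ in which the components of $F_\G \circ \mu$ generate the same ideal as a monomial $\prod_j z_j^{A_j}$, and in which $\det D\mu$ is a nonvanishing function times $\prod_j z_j^{B_j}$. Changing variables shows that $\lambda(\G)$ is the least of the ratios $(B_j+1)/A_j$, $A_j > 0$, which occur at points of $\mu^{-1}(\zeta_0)$. The same calculation gives \eqref{graphform}.

Choose a chart in which the minimum is attained, say by $j=1$, and let $\ell := A_1$. Then $B_1 + 1 = \ell \lambda(\G)$. Fix small nonzero numbers $z_2^0,\ldots,z_{nm}^0$ and define
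\[ \Psi(t,u) := \mu \left( t(1+u_1), z_2^0 + u_2, \ldots, z_{nm}^0 + u_{nm} \right). \]
The function $F_\G \circ \Psi$ is divisible by $t^\ell$, and $\det D_u \Psi$ is $t^{\ell \lambda(\G)}$ times a nonvanishing function.

Now consider the map $u(t) \mapsto \Psi(t,u(t)) \bmod t^\ell$, defined for $u \in \ring_\ell^{nm}$ with $u(0)$ small. It takes values in the set of realizations of $\G$ in $J_\ell(U)$. Its differential is $\ring_\ell$-linear and has rank at least $\ell nm - \ell \lambda(\G)$. The image of a small open set on which the rank is constant is therefore a manifold $Z$ of realizations with
\[ \dim Z \geq \ell nm - \ell \lambda(\G), \]
and every tangent space of $Z$ is an $\ring_\ell$-submodule.

Apply Proposition \ref{upperprop} to $Z$, with ambient dimension $\ell n$. It gives a regular submanifold $V \subset J_\ell(U)$ such that
\[ \ex(V) \geq \ell n - \frac{\ell \lambda(\G)}{m} - \ell n \varepsilon(g). \]
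Coordinate projections are $\ring_\ell$-linear, so the tangent spaces of $V$ are submodules as well. Proposition \ref{fromjets} then supplies a Knapp family $\Phi$ in $U$ of depth at most $\ell$ which satisfies \eqref{dictionary}. After dividing by $\ell$, we find that
\[ \frac{1}{\ell} \Big[ \sum_{i=1}^N \tau_i a_i(\Phi) - a(\Phi) \Big] \geq \sum_{i=1}^N \tau_i n_i - \frac{\lambda(\G)}{m} - n \varepsilon(g) = \gamma(\G) - n \varepsilon(g). \]
The integer $\ell$, over which we have no control, has disappeared from the error. Since $U$ was arbitrary, $\gamma(\G) \leq \kappa + n \varepsilon(g)$.

\subsection{The lower bound for complex data}

Let $\F = \C$ and let $\G$ be any framework. Fix $0 < s < \lambda(\G)$, and choose a neighborhood $U$ of $x_0$ such that $|F_\G|^{-2s}$ is integrable on $U^E$. Let $\Phi$ be a Knapp family in $U$ of depth at most $\ell$. By Propositions \ref{tojets} and \ref{lowerprop}, there is a manifold $Z \subset J_\ell(U^E)$ of realizations whose codimension is at most
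\[ A := \ell q - m \Big[ \sum_{i=1}^N \tau_i a_i(\Phi) - a(\Phi) \Big]. \]
The first part of Proposition \ref{fromjets} gives a Knapp family $\Psi$ in $U^E$ such that $a(\Psi) \leq A$ and $F_\G \circ \Psi$ is divisible by $t^\ell$.

Choose a small closed ball $B$ on which $|\det D_u \Psi| \geq c |t|^{A}$ for all small $t$. For $t \neq 0$, the maps $\Psi(t,\cdot)$ on $B$ have finite fibers. They form a globally subanalytic family, so the cardinalities of those fibers are bounded independently of $t$ (see \cite{vdm1996}). By the change of variables formula, $\Psi(t,B)$ has measure at least $c' |t|^{2A}$. On this set $|F_\G| \leq C |t|^\ell$, and hence
\[ \int_{U^E} |F_\G|^{-2s} \geq c'' |t|^{2A - 2 s \ell} \]
for all small $t \neq 0$. The integral is finite, so $s \ell \leq A$. Equivalently,
\[ \frac{1}{\ell} \Big[ \sum_{i=1}^N \tau_i a_i(\Phi) - a(\Phi) \Big] \leq \frac{q-s}{m}. \]
Taking the supremum over $\Phi$ and $\ell$ and then letting $s$ increase to $\lambda(\G)$ gives $\kappa \leq \gamma(\G)$. This completes the proof of Theorem \ref{mainthm}.

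\begin{proof}[Proof of Corollary \ref{cor}]
Frameworks of arbitrarily large girth exist, so $\kappa = \inf_\G \gamma(\G)$. We use two results of Demailly and Koll\'{a}r \cite{dk2001}. The first is that the integrability threshold of $e^{-2\varphi}$ at a point is lower semicontinuous as the plurisubharmonic function $\varphi$ varies in $L^1_{\mathrm{loc}}$. Applied to $\varphi = \log |F_\G|$, after translating the base point to the origin, it shows that each $\gamma(\G)$ is upper semicontinuous. The same is then true of the infimum.

The second is that the threshold of a sum of two ideals at a point is at most the sum of their thresholds. If two collections of maps agree to order $r$, then each of the two ideals generated by $F_\G$ is contained in the sum of the other and the $(r+1)$-st power of the maximal ideal at $\zeta_0$. That power has threshold $nm/(r+1)$. Thus the two values of $\gamma(\G)$ differ by at most $n/(r+1)$ for every $\G$, and so do their infima.

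For the last assertion, choose $g$ so that $n \varepsilon(g)$ is less than the desired accuracy, find a framework of girth at least $g$ by finite search, and compute $\lambda(\G)$ from an algorithmic principalization \cite{bm1997}.
\end{proof}

\section{Closing Comments}
We end with three remarks on the scope of the argument.
\begin{enumerate}
\item Propositions \ref{cutprop} and \ref{pinprop} do not use the assumption that blocks have prescribed sizes, and Proposition \ref{upperprop} does not need the same maps to be used at every element. Thus the dimension of any complex polynomial system whose incidence graph has large girth is bounded, up to the same error, by a count of local unknowns and gluing conditions on suitable local subvarieties. Mixing block sizes does not, however, give Theorem \ref{dimthm} for other exponents. The manifolds $V_e$ may then depend on the sizes of the blocks containing $e$, which produces an average of maxima where one wants the maximum of an average.
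\item Proposition \ref{lowerprop} is the only point of the proof of Theorem \ref{mainthm} at which $\C$ cannot be replaced by $\R$. A real analogue of the inequality $\gamma(\G) \geq \kappa$ would be a lower bound of Sidorenko type for the integral \eqref{graphform}. A similar lower bound, for a fixed framework and with arbitrary weights $f_i$ inserted, is what one would need in order to deduce estimates of the form \eqref{hbl} from Theorem \ref{mainthm}. Such bounds fail for some hypergraphs \cite{cls2024}, and we have not established them, even approximately, in the present setting.
\item In the linear theory of \cite{gressman2025}, the certifying graph must be adapted to the data. Here the framework depends only on the dimension, the exponents, and the desired accuracy. All of the adaptation takes place inside the proof, through the inner product of Proposition \ref{scaleprop} and the set of frozen coordinates in Proposition \ref{pinprop}.
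\end{enumerate}

\end{document}
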